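# Gravitational fields of rotating disks and black holes from positive measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** One formula gives the Ernst potential of the Kerr black hole, of every finite thin disk that has no radial stress and obeys the null energy condition, and of every such disk around a nondegenerate black hole. These fields differ only in a positive measure on the real line, which is a point mass for Kerr. Disks of dust with an arbitrary rotation law are included.

Positivity of the measure implies that the mass multipole moments of orders 2, 4 and 6 strictly exceed their Kerr values whenever a disk is present. It also gives an explicit gap between horizonless disks and every non-extreme Kerr black hole.

## 1 Introduction

A stationary, axisymmetric vacuum field is encoded in a complex potential $f(\varrho,\zeta)$ that obeys the Ernst equation

$$(\Re f)\,\nabla^2 f=(\nabla f)^2. \tag{1}$$

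Here $\varrho,\zeta$ are Weyl coordinates, $\nabla$ is the flat three-dimensional gradient, and $G=c=1$. We also use $\xi=(1-f)/(1+f)$.

Meinel [1] showed that the Kerr solution, the rigidly rotating disk of dust [2] and a three-parameter family of differentially rotating disks [3] belong to one ultraelliptic class. Each member is fixed by a complex parameter and a harmonic function. In this form one sees why these disks tend to the extreme Kerr metric. Ansorg [4] treated arbitrary rotation laws by limits of Bäcklund solutions, whose convergence was supported numerically. Riemann–Hilbert methods cover general boundary data [5, 6], but do not use the sign of the energy.

That sign should matter. Bardeen and Wagoner [7] found numerically that the quadrupole moment $Q$ of the rigidly rotating disk exceeds the Kerr value $J^2/M$, where $M$ is the mass and $J$ the angular momentum. Filter and Kleinwächter [8] conjectured the corresponding inequality at every order for rigidly rotating fluid bodies. For the rigid disk it has been checked numerically up to order ten [8, 9]. I know of no earlier proof valid in strong fields, even for the quadrupole.

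In this paper I give a representation that requires no rotation law, no weak field and no absence of ergoregions. It is classical that a solution can be rebuilt from its axis values [10, 11]. The new fact is that the null energy condition makes $\xi$ on the axis the Cauchy transform of a *positive* measure. The proof borrows the idea of scattering along straight lines from Hitchin's work on monopoles [12].

## 2 Solutions of the Einstein equations related to a positive measure

Let $\mu\ne0$ be a finite positive measure of compact support on the real $y$-axis. On $L^2(\mu)$, let $H$ be multiplication by $y$, let $\mathbf 1$ be the constant function, and let $\Pi h=(\int h\,d\mu)\mathbf 1$. On $L^2(\mu)\oplus L^2(\mu)$ put

$$L=\begin{pmatrix} iH&\Pi\\ \Pi&-iH\end{pmatrix},\qquad R=\sqrt{(\zeta-L)^2+\varrho^2}=\begin{pmatrix}R_{11}&R_{12}\\R_{21}&R_{22}\end{pmatrix}, \tag{2}$$

with the principal square root, and define

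$$\xi(\varrho,\zeta)=\int \big(R_{11}^{-1}\mathbf 1\big)\,d\mu . \tag{3}$$

**Proposition.** *For large $\zeta$, formula (3) gives a solution of (1) with axis values*

$$\xi(0,\zeta)=\int\frac{d\mu(y)}{\zeta-iy}. \tag{4}$$

The calculation uses operator versions of the Belinskii–Zakharov pole trajectories [13]. Their matrix form is due to Dimakis and Müller-Hoissen [14].

*Proof.* For large $\zeta$ we have $R=r\,(1+O(1/r))$ with $r^2=\varrho^2+\zeta^2$, so $R_{11}$ and the operator $W$ below are invertible. On the axis $R=\zeta-L$, which gives (4). The map $(h_1,h_2)\mapsto(\bar h_2,\bar h_1)$ commutes with $L$, so $\int R_{22}^{-1}\mathbf 1\,d\mu=\bar\xi$.

Let $L',R'$ be $L,R$ with the signs of the off-diagonal blocks reversed. Put $\Lambda(c_1,c_2)=(c_1\mathbf 1,c_2\mathbf 1)$ and $q=2\sigma_1\Lambda^\dagger$, where $\sigma_k$ are the Pauli matrices. Then $L-L'=\Lambda q$. For $\varrho>0$ the operators $A=\zeta-L+R$ and $B=\zeta-L'-R'$ satisfy

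$$AA_{,\varrho}=\varrho A_{,\zeta},\qquad AA_{,\zeta}=2A-\varrho A_{,\varrho},\qquad A-\varrho^2A^{-1}=2(\zeta-L), \tag{5}$$

and the same relations with $B,L'$ in place of $A,L$.

Set $W=A-B=2\,\mathrm{diag}(R_{11},R_{22})-\Lambda q$ and $V=W^{-1}$. Inverting this rank-two perturbation gives

$$G:=1+2qV\Lambda=\frac1{1-|\xi|^2}\begin{pmatrix}1+|\xi|^2&2\bar\xi\\2\xi&1+|\xi|^2\end{pmatrix}.$$

In terms of this matrix, (1) takes the standard form $(\varrho G^{-1}G_{,\varrho})_{,\varrho}+(\varrho G^{-1}G_{,\zeta})_{,\zeta}=0$.

The last relation in (5) gives $(W+2\Lambda q)^{-1}=-\varrho^{-2}AVB=-\varrho^{-2}BVA$. Since $G^{-1}qV=q(W+2\Lambda q)^{-1}$, we obtain

$$G^{-1}dG=2\varrho^{-2}q\,(BVA\,dA-AVB\,dB)\,V\Lambda .$$

The operator $\chi=BV$ has $d\chi=(AV\,dB-BV\,dA)V$. The first two relations in (5) therefore yield

$$\varrho G^{-1}G_{,\varrho}=-2q\chi_{,\zeta}\Lambda,\qquad \varrho G^{-1}G_{,\zeta}=2q\chi_{,\varrho}\Lambda,$$

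and the equation follows. ∎

## 3 The field of an arbitrary disk

### 3.1 Assumptions and main result

Consider a reflection symmetric disk at $\zeta=0$ without radial stress. The metric is

$$ds^2=e^{2\alpha}(d\varrho^2+d\zeta^2)+\varrho^2e^{-2\nu}(d\varphi-\omega\,dt)^2-e^{2\nu}dt^2 .$$

We work in $\zeta>0$ and use $x+iy=\varrho e^{i\varphi}$. Commas denote derivatives, and plain subscripts denote components. With

$$u=\nabla\big(\nu-\tfrac12\ln\varrho\big),\qquad w=\tfrac12\varrho e^{-2\nu}\nabla\omega,$$

the vacuum equations for $\nu$ and $\omega$ give

$$\nabla\cdot u=2\,w\cdot w,\qquad \nabla\cdot w=2\,u\cdot w,\qquad \nabla\times w=-2\,u\times w . \tag{6}$$

Let $\varepsilon,j,p$ be the surface energy density, azimuthal momentum density and azimuthal pressure seen by observers of zero angular momentum. The junction conditions at $\zeta=0^+$ are (cf. [7])

$$\nu_{,\zeta}=2\pi e^{\alpha}(\varepsilon+p),\qquad w_\zeta=-4\pi e^{\alpha}j . \tag{7}$$

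A horizon may occupy the segment $\varrho=0$, $|\zeta|\le\kappa$. The value $\kappa=0$ means that there is no black hole. Put

$$\nu_\kappa=-\frac12\int_{-\kappa}^{\kappa}\frac{dc}{\sqrt{\varrho^2+(\zeta-c)^2}} .$$

The assumptions are as follows.

- **(A1)** Off the horizon, $\nu$ and $\omega$ are smooth functions of $x,y,\zeta$ for $\zeta>0$ and solve the vacuum equations.
- **(A2)** $\nabla(\nu-\nu_\kappa)$ and $w$ are bounded and extend continuously to $\zeta=0$, $\varrho>0$.
- **(A3)** At infinity, $\nu=-M/r+O(r^{-2})$ with $M>0$, $\omega=2J/r^3+O(r^{-4})$, $\nabla\nu=O(r^{-2})$ and $\nabla\omega=O(r^{-4})$.
- **(A4)** The null energy condition $\varepsilon+p\ge2|j|$ holds, and $\varepsilon+p$ has bounded support.

We say that a disk is present if $\varepsilon+p\not\equiv0$, and call the outer radius of the support $\varrho_0$. Annuli are allowed.

Condition (A2) admits a density that vanishes like a square root at the rim. It also holds at a regular nondegenerate horizon. There $\nu-\nu_\kappa$ and $e^{-2\nu}(\omega-\Omega_H)$, with $\Omega_H$ the horizon angular velocity, are smooth functions of prolate spheroidal coordinates [15]. The gradients of these coordinates are bounded, and so is $\varrho\nabla\nu_\kappa$.

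The Ernst potential is $f=-g_{tt}+ib$, where $b$ is the twist potential. On the axis above the horizon,

$$f=F+ib,\qquad F=e^{2\nu},\qquad b=-2\int_\zeta^\infty\omega\,d\zeta' . \tag{8}$$

**Theorem.** *Under (A1)–(A4) there is a unique positive measure $\mu$ of compact support such that (4) holds for $\zeta>\kappa$. It satisfies*

$$\int d\mu=M,\qquad \int y\,d\mu=J .$$

*Formula (3) gives the Ernst potential at all points with $\varrho,\zeta>0$ at which $R_{11}$ is invertible, and the remaining points are nowhere dense. If a disk is present, $\mu$ is not a point mass.*

The proof occupies the rest of this section.

### 3.2 Scattering along horizontal lines

Put $\tau=i\sigma_2$. For $k=x,y,\zeta$ define

$$X_k=u_k\sigma_3+w_k\tau,\qquad Y_k=-w_k\sigma_1,\qquad D_k=\partial_k-[Y_k,\,\cdot\,].$$

Since $[\sigma_3,\tau]=2\sigma_1$, $[\sigma_1,\tau]=-2\sigma_3$ and $[\sigma_1,\sigma_3]=-2\tau$, equations (6) become

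$$\partial_kY_l-\partial_lY_k=[X_k,X_l],\qquad D_kX_l=D_lX_k,\qquad \sum_kD_kX_k=0. \tag{9}$$

Axial symmetry gives $[X_x,X_y]=0$.

Let $\partial=\partial_\zeta+i\partial_y$, $\mathcal A_0=Y_x+X_\zeta-iX_y$ and $\mathcal B_0=Y_\zeta+iY_y-X_x$. Then

$$\partial\mathcal A_0-\partial_x\mathcal B_0+[\mathcal A_0,\mathcal B_0]=2i[X_y,X_x]+\sum_kD_kX_k+i(D_yX_\zeta-D_\zeta X_y)=0 .$$

The gauge transformation $e^{i\varphi\sigma_3/2}$ removes the terms arising from $\ln\varrho$. It produces the compatible system $\Psi_{,x}=\mathcal A\Psi$, $\partial\Psi=\mathcal B\Psi$, with

$$\mathcal A=\begin{pmatrix}\nu_{,\zeta}-i\nu_{,y}&e^{i\varphi}(w_\zeta-e^{i\varphi}w_\varrho)\\-e^{-i\varphi}(w_\zeta+e^{-i\varphi}w_\varrho)&-\nu_{,\zeta}+i\nu_{,y}\end{pmatrix}, \tag{10}$$

$$\mathcal B=-\begin{pmatrix}\nu_{,x}&e^{i\varphi}(w_\zeta+e^{i\varphi}w_\varrho)\\e^{-i\varphi}(w_\zeta-e^{-i\varphi}w_\varrho)&-\nu_{,x}\end{pmatrix}.$$

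Both matrices are smooth across the axis and are $O(r^{-2})$. They are regular in ergoregions as well, because they involve the lapse $e^\nu$ rather than $g_{tt}$.

Label the lines parallel to the $x$-axis by $K=\zeta+iy$. Let $S(K)$ be the transfer matrix of $\Psi_{,x}=\mathcal A\Psi$ from $x=-\infty$ to $x=+\infty$. The transfer matrix $S_\ell$ from $-\ell$ to $\ell$ obeys

$$\partial S_\ell=\mathcal B|_{x=\ell}\,S_\ell-S_\ell\,\mathcal B|_{x=-\ell}.$$

Letting $\ell\to\infty$ gives $\partial S=0$. Thus $S$ is holomorphic for $\Re K>0$, $K\notin(0,\kappa]$. By (A3), $S\to1$ as $|K|\to\infty$.

To handle the horizon and the boundary, put

$$\beta=\frac{K+\kappa}{K-\kappa},\qquad n=\nu_{\kappa,\zeta}-i\nu_{\kappa,y},\qquad \gamma=\exp\int_{-\infty}^xn\,dx' .$$

For $\kappa=0$ we set $\beta=\gamma=1$. Direct integration gives

$$\gamma=\beta^{(1+\operatorname{sgn}x)/2}\exp\left[-\frac{\operatorname{sgn}x}{2}\int_{-\kappa}^{\kappa}\Big(1-\frac{|x|}{\sqrt{x^2+|K-c|^2}}\Big)\frac{dc}{K-c}\right].$$

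For each $x\neq0$, this is continuous on the closed half-plane $\Re K\ge0$, away from the pole of $\beta$. Since $\nu_{\kappa,\zeta}\ge0$, we have $1\le|\gamma|\le|\beta|$.

The function $\gamma^{-\sigma_3}\Psi$ solves the system with coefficient

$$\hat{\mathcal A}=\gamma^{-\sigma_3}(\mathcal A-n\sigma_3)\gamma^{\sigma_3},\qquad \|\hat{\mathcal A}\|\le C|\beta|^2/(1+x^2).$$

Its transfer matrix is $\hat S=\beta^{-\sigma_3}S$. By (A2) and dominated convergence, $\hat S$ and $S$ extend continuously to the closed half-plane, away from the pole of $\beta$. By Morera's theorem, $S$ is holomorphic across $(0,\kappa)$.

The Hermitian part of $\mathcal A$ is $\nu_{\kappa,\zeta}\sigma_3+O(1/(1+x^2))$, so $\|S\|\le C|\beta|$. Hence $S/\beta$ is holomorphic in the whole open half-plane and continuous on its closure.

### 3.3 Relation to the axis potential

We show that for real $K>\kappa$

$$S(K)=\frac1F\begin{pmatrix}1&-b\\-b&F^2+b^2\end{pmatrix}, \tag{11}$$

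with $F$ and $b$ evaluated on the axis at $\zeta=K$. This is the familiar axis matrix of [10, 11].

Write $\varrho=d\sin\theta$ and $\zeta-K=d\cos\theta$ on the quadrant $\zeta\ge K$. For a meridional vector $v$ put

$$\tilde v_\varrho=v_\varrho\cos\theta+v_\zeta\sin\theta,\qquad \tilde v_\zeta=v_\zeta\cos\theta-v_\varrho\sin\theta .$$

The system $d\Phi=(Y+\tilde X)\Phi$ is integrable by (9). Indeed, $[\tilde X_\varrho,\tilde X_\zeta]=[X_\varrho,X_\zeta]$ and

$$D_\varrho\tilde X_\zeta-D_\zeta\tilde X_\varrho=-\sin\theta\,\big(D_\varrho X_\varrho+D_\zeta X_\zeta+X_\varrho/\varrho\big)=0 .$$

After the gauge transformation $\lambda^{\sigma_3/2}$ with $\lambda=\tan(\theta/2)$, its coefficient is

$$\begin{pmatrix}\widetilde{\nabla\nu}&\lambda(\tilde w-w)\\-(\tilde w+w)/\lambda&-\widetilde{\nabla\nu}\end{pmatrix}. \tag{12}$$

Since $\varrho/\lambda=d+\zeta-K$, this is bounded, continuous except at the corner, and $O(r^{-2})$. The transfer matrices from the corner to infinity along the two edges therefore agree. Call their common value $T$.

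Along the axis, (12) gives

$$\Phi_{,\zeta}=\begin{pmatrix}\nu_{,\zeta}&0\\-2(\zeta-K)e^{-2\nu}\omega_{,\zeta}&-\nu_{,\zeta}\end{pmatrix}\Phi .$$

Integrating, and using (8) after an integration by parts, we find

$$T=\begin{pmatrix}e^{-\nu}&0\\-be^{-\nu}&e^{\nu}\end{pmatrix}\Bigg|_{\varrho=0,\ \zeta=K}.$$

Along the edge $\zeta=K$, (12) reduces to (10) with $y=0$, $x>0$. For $y=0$ we also have $\mathcal A(-x)=\mathcal A(x)^{\mathsf T}$. Hence $S=TT^{\mathsf T}$, which is (11).

### 3.4 The energy condition

Now let $K=iy$ with $y\ne0$, so that the line lies on the upper face of the disk. From (10),

$$\mathcal A^\dagger\sigma_3+\sigma_3\mathcal A=2N,\qquad N=\begin{pmatrix}\nu_{,\zeta}&e^{i\varphi}w_\zeta\\e^{-i\varphi}w_\zeta&\nu_{,\zeta}\end{pmatrix}. \tag{13}$$

By (7), the eigenvalues of $N$ are $2\pi e^\alpha(\varepsilon+p\pm2j)$. Thus **the null energy condition says precisely that $N\ge0$**.

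We first show that $\hat S_{11}=S_{11}/\beta$ has no zeros. On $\zeta=0$ we have $|\gamma|=1$ and $\Re n=0$, so $\hat{\mathcal A}^\dagger\sigma_3+\sigma_3\hat{\mathcal A}\ge0$. For $0\le s\le1$, the transfer matrix $\hat S^s$ of $s\hat{\mathcal A}$ therefore satisfies $(\hat S^s)^\dagger\sigma_3\hat S^s\ge\sigma_3$. In particular,

$$|\hat S^s_{11}(iy)|\ge1 . \tag{14}$$

The function $\hat S^s_{11}(iy)$ is continuous in $(s,y)$, also at $y=0$. It tends to $1$ uniformly in $s$ as $|y|\to\infty$, and it equals $1$ for $s=0$. Hence $\hat S_{11}$ has winding number zero along the imaginary axis. By the argument principle, it has no zeros in the half-plane.

It follows that $F=1/S_{11}$ and $b=-S_{21}/S_{11}$ are holomorphic for $\Re K>0$ and continuous up to the boundary. The only zero of $F$ is the simple one at $K=\kappa$, present if $\kappa>0$. Identity (11) persists by continuation.

Let $\psi^\pm$ be the limits of a solution $\Psi$ at $x=\pm\infty$. By (11), the relation $\psi^+=S\psi^-$ can be rearranged as

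$$\begin{pmatrix}\psi_1^-\\\psi_2^+\end{pmatrix}=\begin{pmatrix}F&b\\-b&F\end{pmatrix}\begin{pmatrix}\psi_1^+\\\psi_2^-\end{pmatrix},$$

which is the Potapov–Ginzburg transform. The vectors $(\psi_1^+,\psi_2^-)=(1,\pm i)$ are eigenvectors with eigenvalues $F\pm ib$. They define two independent solutions $\Psi_\pm$. Integrating $(\Psi^\dagger\sigma_3\Psi)_{,x}=2\Psi^\dagger N\Psi$ gives

$$1-|F(iy)\pm ib(iy)|^2=\int_{-\infty}^{\infty}\Psi_\pm^\dagger N\,\Psi_\pm\,dx\ \ge0 . \tag{15}$$

### 3.5 Completion of the proof

By (15) and the maximum principle, the continuation $f(K)=F+ib$ of the axis potential satisfies $|f|<1$ for $\Re K>0$. Hence $\xi(K)$ is holomorphic there with positive real part.

We use the Herglotz–Nevanlinna theorem [16] in the following form. If $h$ is holomorphic with $\Re h\ge0$ for $\Re K>0$, and $Kh(K)$ tends to a finite limit $c$ along the real axis, then $h=\int d\mu/(K-iy)$ for a unique positive measure of mass $c$. On intervals where $h$ is continuous up to the boundary, $d\mu=\pi^{-1}\Re h(iy)\,dy$.

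Applied to $\xi$, this gives (4) with mass $M$, and

$$\frac{d\mu}{dy}=\frac{1-|f(iy)|^2}{\pi\,|1+f(iy)|^2}\qquad\text{wherever } f(iy)\ne-1 . \tag{16}$$

For large $|y|$, $f(iy)$ is close to $1$, and it has modulus one by (15). So $\mu$ has compact support. Comparison with $b=-2J/\zeta^2+O(\zeta^{-3})$ gives $\int y\,d\mu=J$.

Suppose that $\mu$ is a point mass. Then $|f(iy)|=1$ for all $y$. Since $F-ib$ at $iy$ is the complex conjugate of $f(-iy)$, both integrals in (15) vanish. Hence $N\Psi_\pm=0$, so $N=0$ and there is no disk.

It remains to prove (3). For large $\zeta$, the given potential and the solution of the Proposition are analytic and have the same axis values. Equation (1) determines the expansion in $\varrho^2$ recursively from these values, so the two coincide near the axis.

Put $\xi^*(K)=\int d\mu/(K+iy)$. A point $K$ off the imaginary axis lies in the spectrum of $L$ exactly when $1-\xi\xi^*=0$. This function is even in $K$, and for $\Re K>0$ it equals $F(1+\xi)(1+\xi^*)$. The spectrum of $L$ is therefore contained in $i\mathbb R\cup\{\pm\kappa\}$. Consequently $R$ is defined and real-analytic for all $\varrho,\zeta>0$.

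The operator $L-\mathrm{diag}(iH,-iH)$ has finite rank. So $R_{11}$ differs from the invertible operator $R_0=\sqrt{(\zeta-iH)^2+\varrho^2}$ by an analytic trace-class term. The determinant $\mathcal D=\det(R_0^{-1}R_{11})$ is analytic and not identically zero, and $\mathcal D$ times the right-hand side of (3) is analytic as well.

The given $f$ is analytic by elliptic regularity for $\nu$ and $\omega$. Thus the identity $(1-f)\mathcal D=(1+f)\,\mathcal D\xi$, with $\xi$ from (3), extends to all $\varrho,\zeta>0$. ∎

## 4 Examples and consequences

Throughout this section, $a=J/M$.

### 4.1 The rotating black hole

Take $\mu=M\delta_a$. Then $L$ is a $2\times2$ matrix with $L^2=\kappa^2$, where $\kappa^2=M^2-a^2$. With $r_\pm=\sqrt{\varrho^2+(\zeta\mp\kappa)^2}$, formula (3) gives

$$f=1-\frac{4M}{r_++r_-+2M+i(a/\kappa)(r_+-r_-)},$$

which is the Kerr potential. The extreme case needs no limiting process. For $a=M$ we have $L^2=0$ and $R_{11}=r-iM\zeta/r$.

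### 4.2 Rigidly and differentially rotating disks of dust

Dust of proper surface density $\sigma$, moving with velocity $v$ relative to observers of zero angular momentum, has

$$\varepsilon+p\pm2j=\sigma\,\frac{(1\pm v)^2}{1-v^2}.$$

The Theorem therefore covers every regular finite dust disk with $\sigma\ge0$, whatever its rotation law. This includes the regular disks of [1–4] and superpositions of counter-rotating streams.

Here $N$ is positive definite wherever $\sigma>0$. By (15) and (16), $\mu$ has a strictly positive density for $0<|y|<\varrho_0$. Outside $[-\varrho_0,\varrho_0]$ it has only point masses, located where $f(iy)=-1$.

To first order in the source, (15) and (16) give

$$\frac{d\mu}{dy}=\int\Big(\varepsilon+p+\frac{2jy}{\varrho}\Big)dx .$$

So $\mu$ is a nonlinear version of the projection of the disk onto a diameter.

### 4.3 Multipole moments

Expand $\xi(0,\zeta)=\sum m_n\zeta^{-n-1}$. By (4),

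$$m_n=i^ns_n,\qquad s_n=\int y^n\,d\mu .$$

Let $P_n$ be the Geroch–Hansen moments, and let $Q=-P_2$. The Kerr values are $P_n=M(ia)^n$.

**Corollary 1.** *Assume (A1)–(A4), with or without a black hole. If a disk is present, then $s_n>Ma^n$ for every even $n\ge2$, and*

$$Q>\frac{J^2}{M},\qquad P_4>\frac{J^4}{M^3},\qquad -P_6>\frac{J^6}{M^5}. \tag{17}$$

*Proof.* The first claim is Jensen's inequality, which is strict because $\mu$ is not a point mass.

Put $M_{kl}=m_km_l-m_{k-1}m_{l+1}$. Fodor, Hoenselaers and Perjés [17] showed that $P_2=m_2$, $P_4=m_4-\frac17\bar m_0M_{20}$ and

$$P_6=m_6+\tfrac1{33}\bar m_0^2m_0M_{20}-\tfrac5{231}\bar m_2M_{20}-\tfrac4{33}\bar m_1M_{30}-\tfrac8{33}\bar m_0M_{31}-\tfrac6{11}\bar m_0M_{40}.$$

Inserting $m_n=i^ns_n$ and symmetrizing gives $Q=s_2$ and

$$P_4=s_4+\frac M{14}\iint(y-y')^2\,d\mu\,d\mu',$$

$$-P_6=s_6+\frac1{462}\iiint(y-y')^2\,(7M^2+Z)\,d\mu\,d\mu'd\mu'',$$

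where

$$\begin{aligned}Z&=5y''^2-28y''(y+y')+126(y^2+y'^2)+182\,yy'\\&=5\big(y''-\tfrac{14}5(y+y')\big)^2+\tfrac{693}{10}(y+y')^2+\tfrac{35}2(y-y')^2\ge0 .\end{aligned}$$

This proves (17). ∎

This proves the observation of Bardeen and Wagoner and extends it to arbitrary rotation laws and to disks around black holes. It also proves the inequality conjectured in [8] at orders 2, 4 and 6 for all these systems. In particular, no such disk has a Kerr exterior.

The constants in (17) cannot be increased, because equality is approached in the extreme Kerr limit of the rigid disk [7, 9]. The odd moments, and the even moments $P_n$ with $n\ge8$, are not settled here.

### 4.4 The ultrarelativistic limit

The quadrupole excess is the variance of the measure:

$$\Delta=Q-\frac{J^2}{M}=\int(y-a)^2d\mu .$$

This one number controls the deviation from Kerr along the whole axis.

**Corollary 2.** *Under (A1)–(A4),*

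$$\left|\frac{M}{\xi(0,\zeta)}-(\zeta-ia)\right|\le\frac{\Delta}{M\zeta}\qquad(\zeta>\kappa). \tag{18}$$

*If there is no black hole and $|a|<M$, then*

$$Q-\frac{J^2}{M}>\frac{(M^2-a^2)^{3/2}}{3\sqrt3}. \tag{19}$$

*Proof.* The Cauchy–Schwarz inequality gives

$$\Re\xi=\Re K\int\frac{d\mu}{|K-iy|^2}\ \ge\ \frac{\Re K\,|\xi|^2}{M}.$$

Hence $h=M/\xi-K+ia$ has nonnegative real part. Expansion at infinity shows that $Kh\to\Delta/M$. So $h$ is the Cauchy transform of a positive measure of mass $\Delta/M$, and (18) follows.

Without a horizon, $F=e^{2\nu}>0$ for all $\zeta>0$, which means $|\xi(0,\zeta)|<1$. For $\zeta^2<M^2-a^2$, (18) then gives

$$\Delta>M\zeta\Big(M-\sqrt{\zeta^2+a^2}\Big)\ge\tfrac12\,\zeta\,(M^2-a^2-\zeta^2).$$

The choice $\zeta^2=(M^2-a^2)/3$ yields (19). ∎

Consider now any sequence of horizonless disks whose moments $M,J,Q$ converge to those of a Kerr black hole. Then $\Delta\to0$. By (19) the black hole is extreme, and by (18) the axis potentials converge to the extreme Kerr potential.

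Thus differential rotation cannot lead to a different Kerr black hole. This was seen numerically for particular families in [1, 3, 4] and was known for rigidly rotating fluids [18]. Corollary 2 identifies the limit. It does not assert that a given family reaches it, or that a diverging redshift alone forces $\Delta\to0$.
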